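\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Gram}{\mathrm{Gram}}

\begin{document}

\title{\bf Virasoro crossing kernels and volumes of convex cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the volume conjecture of Virasoro TQFT, in the basis of geodesic lengths, for all crossing kernels that are compositions of fusion moves, in any genus and with any number of external legs. These kernels decay exponentially at the rate of the dual volume of a convex core, and their $1$-loop term is the square root of the Jacobian of the bending angles on one side of the core with respect to the lengths on the other.
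\end{abstract}

\tableofcontents

\section{Introduction}

Two pants decompositions of a surface $S$ give rise to two objects of different natures. The first is geometric. By Bonahon--Otal \cite{BO}, for suitable angles there is a unique hyperbolic structure on $S\times\R$ whose convex core is bent by these angles, along one decomposition on the bottom and along the other on the top. The second is quantum. Each decomposition gives a basis of the space of Virasoro conformal blocks on $S$, labelled by the lengths of its curves, and the two bases are related by a unitary operator whose kernel is called the \emph{crossing kernel}. When the decompositions differ by a mapping class, this is a matrix element of the mapping class group representation.

In the Virasoro TQFT of Collier--Eberhardt--Zhang \cite{CEZ1,CEZ2}, the crossing kernel is the partition function $Z$ of $S\times[0,1]$. Their volume conjecture asserts that $|Z|^2\approx e^{-\frac{c}{6\pi}\Vol}$ as the central charge $c=1+6(b+b^{-1})^2$ tends to infinity. In the basis of lengths, as formulated by Hartman \cite[(1.7), (2.11)]{H}, the volume is that of the convex core with a correction along the bending curves. A related prediction for quantum Teichm\"uller theory was made by Terashima--Yamazaki \cite{TY}.

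For one fusion move on the four-holed sphere, the kernel is the $b$-$6j$ symbol of Ponsot--Teschner \cite{PT,GRSS}. Its relation to volume was found by Teschner--Vartanov \cite{TV}, and its asymptotics were proved by Liu--Ming--Sun--Wu--Yang \cite{LMSWY}. The latter authors also proved the volume conjecture for their state-integral invariants of manifolds with totally geodesic boundary \cite{LMSWY} and of cusped manifolds \cite{LMSWY2}. Hartman \cite{H} gave a formal saddle point analysis of triangulated amplitudes, and worked out the elementary kernels.

In this paper we prove the conjecture for an arbitrary composition of fusion moves. Such a composition stacks one tetrahedron for each move, and so describes a layered triangulation. This triangulation need not be realized in the convex core, and the corresponding integral need not converge absolutely. The convex core does have a canonical triangulation, but there is no reason for that one to be layered. Our main step is to show that its state-integral nevertheless equals the crossing kernel exactly.

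Sections \ref{s:setting} and \ref{s:results} contain the definitions and the main results, and Section \ref{s:outlook} says what is left open. Section \ref{s:pre} collects preliminaries. Section \ref{s:geom} constructs the canonical triangulations and deforms them to layered ones. Section \ref{s:inv} proves that the state-integral is constant along this deformation, and Section \ref{s:asym} derives the asymptotics.

\subsection{Crossing kernels and convex cores}\label{s:setting}

Let $\Sigma$ be a compact connected oriented surface obtained by gluing truncated triangles (hexagons) along $N\geqslant1$ pairs of long sides. The unglued long sides are the \emph{legs}. The short sides form arcs and circles in $\partial\Sigma$, which we call the \emph{mirrors}. We identify an ideal triangulation $\tau$ of $\Sigma$ with its set of $N$ interior arcs. Let $S$ be the double of $\Sigma$ along the mirrors. The legs double to the components of $\partial S$, the arcs of $\tau$ double to a pants decomposition, and a flip of $\tau$ doubles to a fusion move. Every sequence of fusion moves of a trivalent ribbon graph arises in this way.

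Fix $b\in(0,1)$ with $b^2$ irrational, which is the setting of \cite{PT}; irrationality is used only to quote the unitarity of the fusion operator. For $l\in\R_{>0}^6$ let $\{l\}_b$ be the $b$-$6j$ symbol recalled in Section \ref{s:6j}, and put
$$d\mu(l)=\mu(l)\,dl,\qquad \mu(l)=\frac{2}{\pi b}\sinh(l)\sinh\Big(\frac{l}{b^2}\Big).$$
Assign a length to each leg, and let $\mathcal H(\tau)=L^2(\R_{>0}^\tau,d\mu^{\otimes N})$. A flip $\tau\to\tau'$ that replaces $e$ by $e'$ acts by the unitary operator
\begin{equation}\label{flip}
(\mathsf F\phi)(l_{e'},\dots)=\int_0^\infty\{l\}_b\,\phi(l_e,\dots)\,d\mu(l_e).
\end{equation}
Here $l$ consists of the lengths of the four sides and the two diagonals of the quadrilateral, viewed as the edges of a tetrahedron. All relations among flips follow from the involution, commutation and pentagon relations \cite{Harer}, which the operators \eqref{flip} satisfy. Hence any sequence of flips from $\tau_-$ to $\tau_+$ gives the same unitary operator
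$$\mathsf U_b:\mathcal H(\tau_-)\to\mathcal H(\tau_+).$$

If $\tau_-$ and $\tau_+$ share an arc, they can be joined without flipping it. The kernel then contains a delta function in its length, and cutting along the arc turns it into two legs. So we lose nothing by assuming from now on that \emph{$\tau_-$ and $\tau_+$ have no common arc}.

Let $E$ be the union of $\tau_-$, $\tau_+$ and the set of legs. Place the doubled arcs of $\tau_-$ on $S\times\{0\}$ and those of $\tau_+$ on $S\times\{1\}$. Together with the doubled legs they form a pants decomposition of $\partial(S\times[0,1])$ indexed by $E$. Let $\mathcal A$ be the set of $\theta\in(0,\pi)^E$ for which $S\times[0,1]$ is the convex core of a convex cocompact hyperbolic manifold, bent along these curves with exterior angles $\theta_e$. By \cite{BO} (see also \cite{CS}), $\mathcal A$ is convex, and this core $C(\theta)$ is unique up to isotopy and depends continuously on $\theta$. If there are no legs, then $\mathcal A=(0,\pi)^E$ and $C(\theta)$ is quasi-Fuchsian.

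Let $2l_e(\theta)$ be the length of the bending curve indexed by $e$, and put
$$W(\theta)=\Vol\big(C(\theta)\big)+\sum_{e\text{ leg}}(\pi-\theta_e)\,l_e(\theta),\qquad W^*(\theta)=W(\theta)-\sum_{e\in\tau_-\cup\tau_+}\theta_e\,l_e(\theta).$$
Without legs, $W$ is the volume of the core and $W^*$ is its dual volume \cite{KS}. By uniqueness, the reflection of $S$ in the mirrors is realized by an isometry of $C(\theta)$. We denote the quotient by $X(\theta)$. Its boundary consists of the mirror faces and of the right-angled hexagons of $\tau_\pm$, whose long sides have lengths $l_e(\theta)$.

\subsection{State-integral formula and asymptotics}\label{s:results}

For a finite complex $\mathcal T$ of tetrahedra glued along faces, define the \emph{state-integral}
\begin{equation}\label{Z}
Z_b(\mathcal T)=\int\prod_{\Delta\in\mathcal T}\{l_\Delta\}_b\prod_{e\text{ interior}}d\mu(l_e).
\end{equation}
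It is a function of the lengths of the boundary edges. A triangulation of $X(\theta)$ is \emph{geometric} if it consists of non-degenerate truncated hyperideal tetrahedra.

\begin{theorem}\label{thm:kernel}
The set $\mathcal A$ is non-empty, and $\mathsf U_b$ has a continuous integral kernel $Z_b$ on $\R_{>0}^E$. For every $\theta\in\mathcal A$, the manifold $X(\theta)$ has a geometric triangulation $\mathcal T$, independent of $b$, such that $Z_b=Z_b(\mathcal T)$ on all of $\R_{>0}^E$.
\end{theorem}

The kernel of $\mathsf U_b$ with respect to Lebesgue measure is
$$k_b(l)=Z_b(l)\prod_{e\in\tau_-\cup\tau_+}\mu(l_e)^{\frac12}.$$

\begin{theorem}\label{thm:VC}
The set $\mathcal A$ is open, and $\theta\mapsto l(\theta)$ is a real analytic local diffeomorphism. As $b\to0$, locally uniformly in $\theta\in\mathcal A$,
\begin{equation}\label{VC}
k_b\big(l(\theta)\big)=\frac{1}{(2\pi b)^N}\,\bigg|\det\Big(\frac{\partial\theta_e}{\partial l_{e'}}\Big)_{e\in\tau_-,\,e'\in\tau_+}\bigg|^{\frac12}\,e^{-\frac{W^*(\theta)}{2\pi b^2}}\,\Big(1+O\big(b^2\big)\Big),
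\end{equation}
and the determinant never vanishes. In particular,
$$\lim_{b\to0}\pi b^2\log\big|Z_b\big(l(\theta)\big)\big|^2=-\Vol\big(C(\theta)\big)-\sum_{e\in E}(\pi-\theta_e)\,l_e(\theta).$$
\end{theorem}

The last formula is the prediction \cite[(2.11)]{H}. One can also prescribe the angles instead of the lengths. Let $\mathsf D_\pm$ be multiplication by $\exp\big(-\frac{1}{2\pi b^2}\sum_{e\in\tau_\pm}\theta_el_e\big)$ on $\mathcal H(\tau_\pm)$.

\begin{theorem}\label{thm:norm}
Let $\theta\in\mathcal A$, and give each leg $e$ the length $l_e(\theta)$. Then, for both the operator norm and the Hilbert--Schmidt norm,
$$\lim_{b\to0}2\pi b^2\log\big\|\mathsf D_+\mathsf U_b\mathsf D_-\big\|=-W(\theta).$$
For closed $S$ this holds for all $\theta\in(0,\pi)^E$, and the limit is $-\Vol(C(\theta))$.
\end{theorem}

The proof of Theorem \ref{thm:kernel} goes as follows. We decompose $X(\theta)$ by the convex hull construction of Epstein--Penner \cite{EP} and Kojima \cite{Ko}; for convex cores with cusps this construction was studied by Akiyoshi--Sakuma \cite{AS}. For once-punctured torus groups, Gu\'eritaud \cite{Gu} showed that the result is layered. In general we obtain layering only after a deformation. We flatten the core to a Fuchsian surface at one of Kerckhoff's minima \cite{Ke}, as in the work of Series \cite{Se} and Bonahon \cite{Bo}, and rescale the limit to Danciger's half-pipe geometry \cite{Da}. There the holonomy fixes a vector, and this vector orders the cells. The triangulation changes along the deformation, possibly in non-generic ways, and we prove that its state-integral does not.

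From \cite{LMSWY} we use the estimates for a single $b$-$6j$ symbol, together with two techniques: angle structures to justify Fubini's Theorem, and concavity of the phase on vertical contours.

\subsection{Outlook and perspectives}\label{s:outlook}

\noindent{\bf Braiding and modular moves.} A general pair of pants decompositions is related by fusion, braiding and modular moves. The convex core then has no reflection symmetry, and our theorems do not cover this case.

\medskip
\noindent{\bf Renormalized volume.} The conjecture of \cite{CEZ1,CEZ2} also has a holomorphic form, in which the kernel is integrated against conformal blocks and $W^*$ is replaced by the renormalized volume. We do not prove that form. It would require semiclassical estimates for the blocks studied in \cite{BGKRX}.

\medskip
\noindent{\bf Other lengths.} For lengths that are not those of a convex core, we obtain only the upper bound \eqref{global}. We expect oscillations there, as for a single $b$-$6j$ symbol.

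\section{Preliminaries}\label{s:pre}

\subsection{Hyperideal tetrahedra and co-volume}

Four linearly independent unit spacelike vectors in Minkowski space with $\langle v_i,v_j\rangle=-\cosh l_{ij}<-1$ define a \emph{truncated hyperideal tetrahedron} $\Delta$. It is the part of $\mathbb H^3$ in their positive cone on which all $\langle\cdot,v_i\rangle\leqslant0$, and its edge lengths are the $l_{ij}$. Convex hyperideal polyhedra are defined in the same way. The possible dihedral angles $\alpha=(\alpha_{ij})$ of $\Delta$ are the positive six-tuples whose sum at each vertex is less than $\pi$ \cite{BB}. We call these \emph{hyperideal angles}.

The co-volume $\Cov(l)=\Vol(\Delta)+\frac12\alpha\cdot l$ is real analytic, has gradient $\frac12\alpha$, and has positive definite Hessian; see \cite{LY}. Let $\Gram(l)=(\langle v_i,v_j\rangle)$, with cofactors $G_{ij}$. Then $\cos\alpha_{12}=G_{34}/\sqrt{G_{33}G_{44}}$ and $G_{33}G_{44}-G_{34}^2=-\sinh^2l_{12}\det\Gram(l)$. Of these three cofactors only $G_{34}$ involves $l_{34}$, so differentiation gives
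\begin{equation}\label{opposite}
\bigg|\frac{\partial\alpha_{12}}{\partial l_{34}}\bigg|=\frac{\sinh l_{12}\sinh l_{34}}{\sqrt{-\det\Gram(l)}}.
\end{equation}

\begin{lemma}\label{glue}
Consider a triangulation with boundary $\tau_-\cup\tau_+$ of $\Sigma\times[0,1]$, where the interval factor is collapsed over the legs. Give its tetrahedra hyperideal shapes with matching edge lengths. Suppose that the total angle is $2\pi$ at each interior edge and $\pi-\theta_e\in(0,\pi)$ at each $e\in E$. Then $\theta\in\mathcal A$, and the resulting manifold is $X(\theta)$.
\end{lemma}

\begin{proof}
The double along the truncation faces is a hyperbolic structure on $S\times[0,1]$ with locally convex boundary. It therefore extends to a complete manifold and contains the convex core of that manifold. Its boundary consists of totally geodesic pairs of pants with geodesic boundary, and these lie in the core. So it equals the core.
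\end{proof}

\subsection{The $b$-$6j$ symbol and state-integrals}\label{s:6j}

Let $Q=b+b^{-1}$, let $S_b$ be the double sine function, and put $a_k=\frac Q2+\mathbf i\frac{l_k}{2\pi b}$ for the six edges of a tetrahedron. Let $t_1,\dots,t_4$ be the sums of the $a_k$ over the four faces. Let $q_1,q_2,q_3$ be the sums that omit a pair of opposite edges, and let $q_4=2Q$. Then
\begin{equation}\label{6j}
\{l\}_b=\prod_{i,j}S_b(q_j-t_i)^{-\frac12}\int\prod_{i=1}^4S_b(u-t_i)\prod_{j=1}^4S_b(q_j-u)\,d\,\mathrm{Im}\,u,
\end{equation}
where the integral is over any vertical line with $\frac{3Q}2<\mathrm{Re}\,u<2Q$. The prefactor has modulus one. We use the following known facts.
\begin{enumerate}[(F1)]
\item The symbol is real, continuous and invariant under the symmetries of the tetrahedron, and the operator \eqref{flip} is unitary \cite{PT,TV}; see \cite[Sections 1.1, 2.4 and 6.1]{LMSWY}.
\item The pentagon identity holds for the operators \eqref{flip}, and also pointwise: the two sides of a $2$-$3$ move have the same state-integral, for all values of the nine boundary lengths \cite{PT}, \cite[Proposition 6.1]{LMSWY}.
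\item Put $\kappa=\frac{Q}{2\pi b}$. For hyperideal angles $\alpha$ there is a constant $C=C(b,\alpha)$ such that $|\{l\}_b|\leqslant Ce^{-\kappa\alpha\cdot l}$ for all $l$ \cite[Proposition 4.2]{LMSWY}.
\end{enumerate}

An \emph{angle structure} on $\mathcal T$ gives hyperideal angles to each tetrahedron, with total $2\pi$ at each interior edge. The next lemma is the argument of \cite[Theorem 4.1]{LMSWY}, in the presence of boundary edges.

\begin{lemma}\label{conv}
Suppose that $\mathcal T$ has an angle structure with total angle $\alpha_e$ at each boundary edge $e$. Then \eqref{Z} converges absolutely to a continuous function, and for some $C,\epsilon>0$,
$$|Z_b(\mathcal T)|\leqslant Ce^{-\kappa\sum_e(\alpha_e+\epsilon)l_e}.$$
Two complexes that have angle structures and differ by a $2$-$3$ move have the same state-integral.
\end{lemma}

\begin{proof}
The angles stay hyperideal when they are all increased by a small $\epsilon$. Apply (F3) to the increased angles, and use $\mu(l)\leqslant Ce^{2\pi\kappa l}$. The last statement follows from (F2) and Fubini's Theorem.
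\end{proof}

\subsection{Uniform estimates of the $b$-$6j$ symbol}

Write $\omega(x)=\min\{|x|,|x|^2\}$.

\begin{lemma}\label{unif}
Let $\Delta$ be a hyperideal tetrahedron with lengths $l^0$ and angles $\alpha^0$.
\begin{enumerate}[(a)]
\item Uniformly for $l$ near $l^0$,
$$\{l\}_b=\tfrac12\big(-\det\Gram(l)\big)^{-\frac14}e^{-\frac{\Cov(l)}{\pi b^2}}\big(1+O(b^2)\big).$$
\item There are $c,C>0$, locally uniform in $l^0$, such that for all small $b$ and all $l\in\R_{>0}^6$,
$$|\{l\}_b|\leqslant\frac Cb\exp\bigg(-\frac{\Vol(\Delta)+\frac12\alpha^0\cdot l+c\,\omega(l-l^0)}{\pi b^2}\bigg).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\frac{\xi}{\pi b}$. The eight arguments of $S_b$ under the integral \eqref{6j} have the form $\frac{x_k}{\pi b}+O(b)$, where $x_k$ is an affine function of $(l,\xi)$. If $\frac{3\pi}2<\mathrm{Re}\,\xi<2\pi$, then $0<\mathrm{Re}\,x_k<\frac\pi2$. Let $L(x)=x^2-\pi x+\frac{\pi^2}6-\mathrm{Li}_2(e^{2\mathbf ix})$. By \cite[Proposition 2.1]{LMSWY},
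\begin{equation}\label{SbL}
2\pi\mathbf ib^2\log S_b\Big(\frac{x}{\pi b}+\frac b2\Big)=L(x)+O(b^4)
\end{equation}
uniformly on closed vertical substrips of $0<\mathrm{Re}\,x<\pi$. By \cite[Proposition 3.1]{LMSWY}, for $l$ near $l^0$ the resulting phase has a non-degenerate critical point $\xi^*(l)$ in the above strip, with critical value $-2\mathbf i\,\Cov(l)$. Part (a) is \cite[Theorem 1.2]{LMSWY}, which is the saddle point approximation at $\xi^*(l)$. It is locally uniform because $\xi^*(l)$ is analytic in $l$ and \eqref{SbL} is uniform.

For (b), integrate over $\xi=\mathrm{Re}\,\xi^*(l^0)+\mathbf is$, and let $G(l,s)=\sum_k\mathrm{Im}\,L(x_k)$ be the imaginary part of the phase. Since $L'$ grows linearly, \eqref{SbL} gives
$$|\{l\}_b|\leqslant\frac1{\pi b}\int_\R\exp\Big(\frac{G(l,s)}{2\pi b^2}+C(1+|l|+|s|)\Big)ds.$$
We have $L''(x)=2\mathbf i\cot x$ and $\mathrm{Re}\cot x_k>0$, and the numbers $\mathrm{Im}\,x_k$ determine $(l,s)$. Hence $G$ has negative definite Hessian everywhere, as in \cite[Proposition 5.4]{LMSWY}. At $(l^0,s^0)$, where $s^0=\mathrm{Im}\,\xi^*(l^0)$, its value is $-2\Cov(l^0)$ and its gradient is $(-\alpha^0,0)$. Therefore
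$$G(l,s)\leqslant-2\Vol(\Delta)-\alpha^0\cdot l-c'\,\omega(l-l^0,s-s^0)$$
for some $c'>0$. For small $b$, half of the last term absorbs $C(1+|l|+|s|)$ up to a constant, and (b) follows.
\end{proof}

\section{Canonical triangulations of convex cores}\label{s:geom}

Let $\Gamma=\pi_1(\Sigma)$, a free group. Let $\mathcal V$ be the set of mirrors of the universal cover of $\Sigma$; we call them \emph{vertices}. The triangles of the lifted triangulations $\tilde\tau_\pm$ are triples of vertices, which we call \emph{boundary triangles}. No triple belongs to both $\tilde\tau_-$ and $\tilde\tau_+$.

\subsection{Convex families}

For $t\in[0,1]$ equip $\R^4$ with the form
$$\langle x,y\rangle_t=-x_0y_0+x_1y_1+x_2y_2+t^2x_3y_3.$$
For $t>0$ this is Minkowski space with a rescaled coordinate. The following definition lets us treat the degenerate case $t=0$ at the same time.

\begin{definition}
A \emph{convex family} over a closed interval $J\subset[0,1]$, possibly a point, consists of representations $\rho_t:\Gamma\to\mathrm{SL}(4;\R)$ preserving $\langle\cdot,\cdot\rangle_t$ and equivariant vectors $v_i=v_i(t)$, $i\in\mathcal V$, all continuous in $t\in J$, with the following properties.
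\begin{enumerate}[(C1)]
\item $\langle v_i,v_i\rangle_t=1$. For $i\neq j$, we have $\langle v_i,v_j\rangle_t=-\cosh l_{ij}(t)<-1$, and $v_i+v_j$ is future directed.
\item For each boundary triangle $F$ there is a linear form $n_F$, continuous in $t$, with $n_F(v_i)=0$ for $i\in F$ and $n_F(v_i)>0$ for $i\notin F$.
\item Let $K_t$ be the cone of finite non-negative combinations of the $v_i$, and let
$$\tilde X_t=\big\{x\ \big|\ \langle x,x\rangle_t=-1,\ x_0>0,\ \text{all }\langle x,v_i\rangle_t\leqslant0,\ \text{all }n_F(x)\geqslant0\big\}.$$
Each point of $\tilde X_t$ lies in the interior of $K_t$ or in the cone over a boundary triangle. The group $\Gamma$ acts properly on $\tilde X_t$, and one compact subset of $\R^4$ meets every orbit, for every $t$.
\item For each $R$, the sets $A\subset\mathcal V$ with $|A|\geqslant2$ on which all $l_{ij}(t)\leqslant R$ for some $t$ are finite, and form finitely many $\Gamma$-orbits. For each $t$, only finitely many $v_j$ lie in any bounded set, and $|v_j|\leqslant C\max_{i\in I}|\langle v_i,v_j\rangle_t|$ for some constant $C$ and finite set $I$.
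\end{enumerate}
\end{definition}

We note three consequences of (C1). Any three $v_i$ are independent, since their Gram determinant is negative. For a finite set $A$ with $|A|\geqslant2$, the vector $v_A=\sum_{i\in A}v_i$ satisfies $\sup_j\langle v_A,v_j\rangle_t<0$, so a positive multiple of it lies in $\tilde X_t$. Finally, $K_t$ contains no line and $\langle\cdot,v_i\rangle_t$ separates $v_i$ from the other vertices, so each $v_i$ spans an extreme ray of $K_t$.

\begin{lemma}\label{hypfam}
A continuous path $\theta:J\to\mathcal A$ with $J\subset(0,1]$ gives a convex family in which $\tilde X_t$ is the universal cover of $X(\theta(t))$.
\end{lemma}

\begin{proof}
Let $\tilde C\subset\mathbb H^3$ be the universal cover of the core. The symmetry of the core reflects each boundary pair of pants in its seams. So each $i\in\mathcal V$ gives a reflection $r_i$ preserving $\tilde C$, in a plane $\Pi_i=v_i^\perp$. For $i\neq j$, the product $r_ir_j$ is a non-trivial element of $\pi_1(S)$. Hence the planes are at positive distance $l_{ij}$, and $2l_{ij}$ is the translation length of $r_ir_j$. The part $\tilde X$ of $\tilde C$ between the planes is the universal cover of $X(\theta(t))$. Its faces are the hexagons of $\tilde\tau_\pm$ and one face in each $\Pi_i$. Choosing $v_i$ to point out of $\tilde X$ gives (C1).

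The hexagon of $F$ is the truncation of the cone over $F$. Let $n_F$ vanish on it and be non-negative on $\tilde C$. For $x$ in its interior,
$$0\leqslant n_F(r_jx)=-2\langle x,v_j\rangle_t\,n_F(v_j),$$
so $n_F(v_j)\geqslant0$. Since the bending angles lie in $(0,\pi)$, the forms of the three adjacent triangles cut out the cone over $F$ inside $\ker n_F$. Thus $n_F(v_j)=0$ puts $v_j$ in this cone, and so $j\in F$. This proves (C2). Also $\tilde X=\tilde X_t$, since $\tilde X$ is the intersection of the half-spaces given by its faces.

The ideal boundary of $\tilde X$ is nowhere dense, and that of its face in $\Pi_i$ has at most two points. So each of these convex sets is the convex hull of its relative boundary, and $\tilde X\subset K_t$. A relative interior point of the face in $\Pi_i$ lies between an interior point of $\tilde X$ and $v_i$, so it is interior to $K_t$. The cores have bounded diameter for $t\in J$, and (C3) follows.

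Translation lengths are uniformly comparable over a compact family of convex cocompact representations, so it suffices to check (C4) for one $t$. The planes are locally finite and the $v_i$ span $\R^4$, which gives the second assertion. By cocompactness there are finitely many orbits of pairs with $l_{ij}\leqslant R$. A unit vector whose products with $v_i$ and $v_j$ are bounded is itself bounded, because their orthogonal complement is positive definite. This gives the first assertion.
\end{proof}

\subsection{The canonical decomposition}

Fix a convex family. Let $\mathcal N_t$ be the convex set of linear forms $f$ with $f(v_i)\geqslant1$ for all $i$. It is non-empty, as it contains a multiple of $\langle v_A,\cdot\rangle_t$. If the set $P=\{i\mid f(v_i)=1\}$ spans $\R^4$, we call $P$ a \emph{cell} and write $f=f_P$. We identify a set of vertices with the cone that it spans. Let $\mathcal D_t$ be the collection of cells.

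\begin{proposition}\label{canon}
\begin{enumerate}[(a)]
\item The cells are finite sets. As $t$ ranges over $J$, only finitely many $\Gamma$-orbits of cells occur.
\item The cells meet along common faces, and form a locally finite cover of $\tilde X_t$. Each boundary triangle is a facet of one cell, and every other facet is shared by two cells.
\item For $t$ near $t_0$, every cell of $\mathcal D_t$ is a subset of a cell of $\mathcal D_{t_0}$.
\end{enumerate}
\end{proposition}

For the proof we need the following lemma.

\begin{lemma}\label{growth}
There is a constant $C$ such that $\cosh l_{ij}(t)\leqslant Cf(v_i)f(v_j)$ for all $t\in J$, all $f\in\mathcal N_t$ and all $i\neq j$.
\end{lemma}

\begin{proof}
We first show that $f\geqslant c>0$ on $\tilde X_t$, uniformly in $t$ and $f$. By (C3), it suffices to work near one point $(t_0,x)$ of the closed set $\{(t,x)\mid x\in\tilde X_t\}$. There it is enough to write all nearby points as non-negative combinations of a fixed finite set of vertices. If $x$ is interior to $K_{t_0}$, it is interior to a cone on finitely many vertices, and this is an open condition. Otherwise $x$ lies in the interior of a boundary triangle or of one of its sides. Use as a basis the four vertices of this triangle and of an adjacent one, taken across that side in the second case. The positive coordinates of $x$ stay positive nearby, and the others stay non-negative by the inequalities $n_F\geqslant0$.

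Now put $a=f(v_i)$, $a'=f(v_j)$, $s=a'/a$ and $h=\cosh l_{ij}$. If $s\notin[h^{-1},h]$, then $h\leqslant\max\{s,s^{-1}\}\leqslant aa'$. Otherwise $sv_i+v_j$ is a positive multiple of a point of $\tilde X_t$, so
$$(2a')^2=f(sv_i+v_j)^2\geqslant c^2(2sh-s^2-1).$$
Dividing by $s$ gives $2h\leqslant(4c^{-2}+2)aa'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{canon}]
Part (a) follows from Lemma \ref{growth} and (C4).

The same two facts give $f(v_j)\geqslant c_f|v_j|$ for each $f\in\mathcal N_t$, with $c_f>0$. So near $f$ only finitely many of the inequalities defining $\mathcal N_t$ matter. If $x$ is interior to $K_t$, then $f\mapsto f(x)$ is proper on $\mathcal N_t$, and attains its minimum at a vertex $f_P$. By linear programming duality, $x$ lies in the cone over $P$. Two cells meet in the common face cut out by $f_P-f_{P'}$.

Each cell meets $\tilde X_t$ in a compact set. Indeed, a non-zero $x=\sum c_iv_i$ with $c_i\geqslant0$ has negative product with the vertex of smallest positive coefficient, so it is timelike if all $\langle x,v_i\rangle_t\leqslant0$. By (a) and properness, the cells are locally finite in $\tilde X_t$. They cover a dense subset, so they cover it. By (C2), a cell that contains $v_F$ has the boundary triangle $F$ as a facet. For any other facet $G$, (C2) and (C3) show that $v_G$ is interior to $K_t$, so there is a cell on each side. This proves (b).

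If (c) fails, then by (a) one set $A$ is a cell for a sequence $t_n\to t_0$, with forms $f_n$, and lies in no cell of $\mathcal D_{t_0}$. If $f_n$ is unbounded, a limit of $f_n/|f_n|$ is non-negative on $K_{t_0}$ and vanishes at $v_A$. Then $v_A$ lies in a boundary triangle, which contradicts $|A|\geqslant4$ and (C2). So we may assume $f_n\to f\in\mathcal N_{t_0}$, with $f=1$ on $A$. Let $P\in\mathcal D_{t_0}$ contain $v_A$. Then $f_P(v_A)\leqslant f(v_A)=|A|$, so $A\subset P$, a contradiction.
\end{proof}

We now subdivide the cells. The set $\mathcal V$ has a $\Gamma$-invariant total order. Indeed, the free group $\Gamma$ has a bi-invariant order, and each orbit in $\mathcal V$ is isomorphic either to $\Gamma$ or to the conjugacy class of a peripheral generator. Let $\mathcal T_t$ be the pulling refinement of $\mathcal D_t$ for this order \cite{DRS}; orders on cusps are used in the same way in \cite{LST}. It is an invariant triangulation by non-degenerate tetrahedra. An element of $\Gamma$ that fixes two vertices is trivial, so $\Gamma$ acts freely on edges, faces and cells. We also write $\mathcal T_t$ for the finite quotient. In the situation of Lemma \ref{hypfam}, it is a geometric triangulation of $X(\theta(t))$.

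A pulling refinement is regular. That is, on any finite set $A$ of vertices there are numbers $h_i$ close to $1$ with the following property. For each tetrahedron $\Delta\subset A$, the linear form $f_\Delta$ with $f_\Delta(v_i)=h_i$ for $i\in\Delta$ satisfies
\begin{equation}\label{regular}
f_\Delta(v_j)>h_j\qquad\text{for }j\in A\smallsetminus\Delta.
\end{equation}
In particular, if $\Delta$ and $\Delta'$ are adjacent and $y$ is on the side of their common face that contains $\Delta'$, then
\begin{equation}\label{monotone}
f_{\Delta'}(y)<f_\Delta(y).
\end{equation}

For $t$ near $t_0$, Proposition \ref{canon} (c) partitions the tetrahedra of $\mathcal T_t$ into \emph{blocks}. For an interior facet $G$ of $\mathcal D_{t_0}$, the block $B_G$ consists of those with all four vertices in $G$. For a cell $P$ of $\mathcal D_{t_0}$, the block $B_P$ consists of those contained in $P$ but in none of its facets. We always take $t$ so close to $t_0$ that every non-zero determinant of four vertices of a cell keeps its sign.

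\subsection{The half-pipe limit}

We call a triangulation \emph{layered} if it is built from $\tau_-$ by attaching one tetrahedron for each flip in a sequence leading to $\tau_+$.

\begin{proposition}\label{path}
The set $\mathcal A$ is non-empty. For each $\theta\in\mathcal A$ there is a convex family over $[0,1]$ such that:
\begin{enumerate}[(1)]
\item over $(0,1]$ it comes from a path in $\mathcal A$ ending at $\theta$, and
\item $\mathcal T_t$ is layered for all small $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The configuration at $t=0$.} Fix any lengths for the legs. Consider the hyperbolic structures on $\Sigma$ glued from right-angled hexagons, with these leg lengths. The lengths $\ell_e$ of the arcs of any one triangulation are coordinates on this space. Every arc of $\tau_+$ crosses an arc of $\tau_-$, so by the Collar Lemma on $S$ the function $\sum_{e\in\tau_-\cup\tau_+}\ell_e$ is proper. Let $Y$ be a minimum, and let $p_i\in\R^{2,1}$ be the outward unit normals of the mirrors of its universal cover $\tilde Y$.

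Bend $\tilde Y$ downwards by the angle $t$ along each arc of $\tilde\tau_+$. The arcs are orthogonal to the mirrors, so each mirror stays in one plane. This defines $\rho_t$ and $v_i(t)$ for $t>0$. In our rescaled coordinates, let $\mathbf e=(0,0,0,1)$. A rotation by $t$ about the geodesic $u^\perp\subset\mathbb H^2$ converges as $t\to0$ to the map $x\mapsto x\pm\langle x,u\rangle_0\,\mathbf e$. So $\rho_t$ and $v_i(t)$ extend continuously to $t=0$, where $v_i(0)=(p_i,z_i)$ and \emph{$\rho_0$ fixes $\mathbf e$}.

For any triangulation $\tau$, let $z^\tau$ be the function that is linear on the cone over each triangle of $\tilde\tau$ and has $z^\tau(p_i)=z_i$. When one crosses an arc $e$ in the direction of a unit normal $u$, it changes by $-\vartheta_e^\tau\langle u,\cdot\rangle$ for some number $\vartheta_e^\tau$. By construction $\vartheta^{\tau_+}_e=1$. We claim that the covector $\sum_{e\in\tau}\vartheta_e^\tau\,d\ell_e$ at $Y$ does not depend on $\tau$.

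Consider a flip $\tau\to\tau'$. The four vertices of the quadrilateral satisfy a relation $\sum a_ip_i=0$, where the $a_i$ are $3\times3$ minors and have alternating signs. For $\{i,j,k,m\}$ these four vertices, the unit normal $u$ of the edge $ij$ has $|\langle u,p_m\rangle|=|a_k|/\sinh\ell_{ij}$. The linear functions of the triangles $ijk$ and $ijm$ differ at $p_m$ by $\pm a_m^{-1}\sum a_iz_i$. Moreover $z^\tau-z^{\tau'}$ bends in one direction along the diagonals and in the other along the sides. Hence the contribution of the quadrilateral to $\vartheta^\tau_{ij}-\vartheta^{\tau'}_{ij}$ is $\lambda\,a_ia_j\sinh\ell_{ij}$, with one constant $\lambda$ for all six edges. On the other hand, the Gram matrix of the four vectors is singular for every hyperbolic structure. Differentiating this gives $\sum a_ia_j\sinh\ell_{ij}\,d\ell_{ij}=0$, which proves the claim.

Since $Y$ is a critical point, the claim gives $\vartheta_e^{\tau_-}=-1$ for all $e\in\tau_-$. So on the convex cone spanned by the $p_i$, the function $z^{\tau_+}$ is concave, $z^{\tau_-}$ is convex, and both bend along every arc. This is (C2) at $t=0$. The set $\tilde X_0$ is the region over $\tilde Y$ between the two graphs, and (C1) and (C3) follow. Property (C4) is checked as in Lemma \ref{hypfam}, using that one top and one bottom inequality $n_F\geqslant0$ give $|z_j|\leqslant C|p_j|$. We thus have a convex family over $\{0\}$.

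\medskip
\emph{Step 2. In any convex family that starts at this configuration, $\mathcal T_t$ is layered for small $t\geqslant0$.} The argument is an equivariant form of Edelsbrunner's acyclicity theorem \cite{Ed}. The vertices are cyclically ordered around $\tilde Y$. Define the upper side of a cyclically ordered triple $ijk$ by the sign of $\det(v_i,v_j,v_k,\cdot)$, chosen so that $\mathbf e$ is on the upper side when $t=0$. This notion is $\Gamma$-invariant for every $t$.

Choose representatives for the cells of $\mathcal D_0$. For small $t$, in each representative, $\mathbf e$ remains on the upper side of each triple, and any four vertices satisfy a relation with alternating signs modulo $\mathbf e$. So every tetrahedron of $\mathcal T_t$ has two lower and two upper faces, and these are the two triangulations of a quadrilateral.

For $P\in\mathcal D_0$ put $\sigma(P)=f_P(\mathbf e)$. This is $\Gamma$-invariant because $\rho_0$ fixes $\mathbf e$. If $P'$ lies above $P$ across a facet $G$, then $f_P-f_{P'}$ is positive on the upper side of $G$, so $\sigma(P')<\sigma(P)$. Extend $\sigma$ to tetrahedra by giving it the value $\sigma(P)$ on $B_P$ and the value $\frac12(\sigma(P)+\sigma(P'))$ on $B_G$.

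Passing upwards through a triangle of $\mathcal T_t$, one either stays in a block, or passes from $B_P$ to $B_G$, from $B_G$ to $B_{P'}$, or from $B_P$ to $B_{P'}$. In the last three cases $\sigma$ decreases. In the first case $f_\Delta(\mathbf e)$, computed in a representative of the block, decreases by \eqref{monotone}. Therefore the finitely many orbits of tetrahedra can be listed so that each comes after those directly below it. The triangles with nothing below them are those of $\tilde\tau_-$, and those with nothing above them are those of $\tilde\tau_+$. Attaching the tetrahedra in the listed order thus performs a sequence of flips from $\tau_-$ to $\tau_+$.

\medskip
\emph{Step 3. Extension to $[0,1]$.} For small $t>0$, the vectors $v_i(t)$ of Step 1 make each tetrahedron of $\mathcal T_0$ hyperideal. At $t=0$, the tetrahedra around an edge $ij$ project to sectors in $\R^4/\mathrm{span}(v_i,v_j)$. These fill the plane once for an interior edge, and fill a strictly convex sector for a boundary edge. This is a finite list of open conditions. Since $\mathcal T_0$ is layered, Lemma \ref{glue} applies. So for $0<t\leqslant\epsilon$ the configuration comes from a point of $\mathcal A$, and in particular $\mathcal A\neq\emptyset$. Over $[\epsilon,1]$, continue along the segment in $\mathcal A$ to $\theta$.

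It remains to check the uniformity in (C3) and (C4) near $t=0$. Before rescaling, the holonomies of $\pi_1(S)$ form a continuous path of convex cocompact representations, including the Fuchsian one at $t=0$. As in Lemma \ref{hypfam}, this gives (C4), and it bounds $x_0,x_1,x_2$ on a set of orbit representatives in $\tilde X_t$. One top and one bottom inequality $n_F\geqslant0$ then bound $x_3$ for small $t$.
\end{proof}

\section{Invariance of the state-integral}\label{s:inv}

Theorem \ref{thm:kernel} follows from Proposition \ref{path} and the next proposition.

\begin{proposition}\label{wall}
In the family of Proposition \ref{path}, the function $Z_b(\mathcal T_t)$ on $\R_{>0}^E$ does not depend on $t\in(0,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
For small $t>0$ the triangulation $\mathcal T_t$ is both layered and geometric. Apply the corresponding operators \eqref{flip} in turn to a continuous function of compact support. The first $k$ tetrahedra form a complex with an angle structure, for each $k$. So by Lemma \ref{conv} all the iterated integrals converge absolutely, and they compute the unitary operators. Hence $Z_b(\mathcal T_t)$ is a continuous kernel for $\mathsf U_b$. By Proposition \ref{wall} it equals $Z_b(\mathcal T_1)$, and $\mathcal T_1$ is a geometric triangulation of $X(\theta)$.
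\end{proof}

To prove Proposition \ref{wall}, we assign an amplitude to each whole cell of $\mathcal D_{t_0}$. We then show that all nearby triangulations compute the same integral of these amplitudes.

\subsection{Amplitudes of polyhedra}

Let $s$ be a simplicial triangulation of the $2$-sphere, and let $w$ be a vertex. Coning from $w$ over the triangles that do not contain $w$ triangulates the ball. Let $\Psi_s$ be the state-integral of this ball.

\begin{lemma}\label{sphere}
The integral $\Psi_s$ converges absolutely and does not depend on $w$. Moreover, let $s'$ be a simplicial sphere obtained by attaching a tetrahedron $\Delta$ to $s$.
\begin{enumerate}[(a)]
\item If $\Delta$ is attached along one triangle and adds a new vertex, then $\Psi_{s'}=\{l_\Delta\}_b\,\Psi_s$.
\item If $\Delta$ is attached along two triangles and flips the edge $d$, then $\Psi_{s'}=\int\{l_\Delta\}_b\,\Psi_s\,d\mu(l_d)$.
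\end{enumerate}
\end{lemma}

\begin{proof}
By Koebe's theorem, $s$ is the boundary of a convex polyhedron whose edges are tangent to the sphere at infinity. After slightly shrinking the discs dual to its vertices and perturbing, we get a convex hyperideal polyhedron with boundary $s$ and no four vertices coplanar. The cones from its vertices are regular triangulations. Any two regular triangulations are joined by bistellar moves through triangulations of the same point set \cite[Chapter 5]{DRS}. For points in convex and general position these are $2$-$3$ and $3$-$2$ moves. All these triangulations are geometric, so the first assertion follows from Lemma \ref{conv}.

For (a), take $w$ in the attaching triangle. For (b), take $w$ to be an endpoint of $d$. In both cases the cone for $s'$ is the cone for $s$ with $\Delta$ attached.
\end{proof}

\begin{lemma}\label{decay}
Let $P$ be a convex hyperideal polyhedron, and let $s$ triangulate its faces by diagonals. Let $\alpha_e$ be the dihedral angle of $P$ at the edge $e$ of $s$, so that $\alpha_e=\pi$ for a diagonal. Then for some $C,\epsilon>0$,
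$$|\Psi_s|\leqslant Ce^{-\kappa\sum_e(\alpha_e+\epsilon)l_e}.$$
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $\beta$ such that $|\Psi_s|\leqslant C_\beta\,e^{-\kappa\beta\cdot l}$. It is convex and is closed under decreasing coordinates. By averaging, it suffices to show that for each edge $d$ the closure of $\mathcal B$ contains a point $\beta\geqslant\alpha$ with $\beta_d>\alpha_d$.

Choose a face containing $d$, and a vertex $w$ outside this face. Let $s_0$ be the fan at $w$ on the faces that contain $w$, and let it agree with $s$ on the others. The cone from $w$ over $s_0$ is a geometric triangulation of $P$. So by Lemma \ref{conv}, $\Psi_{s_0}$ satisfies the asserted bound for some $\epsilon>0$.

One can pass from $s_0$ to $s$ by flips, each of which removes one of the diagonals at $w$ and creates a diagonal of $s$. For each flip apply Lemma \ref{sphere} (b). Bound the new symbol by (F3), with angle $\pi-\delta$ at the two diagonals and $\frac\delta3$ at the four sides, where $\delta<\epsilon$. The integral converges, because $(\pi+\epsilon)+(\pi-\delta)>2\pi$. The new diagonal gets the exponent $\pi-\delta$, and no other exponent decreases. The edge $d$ is never flipped, so it keeps the exponent $\alpha_d+\epsilon$. Now let $\delta\to0$.
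\end{proof}

Fix $t_0>0$ and write $\mathcal D=\mathcal D_{t_0}$. For a $\Gamma$-invariant triangulation $s$ of the facets of $\mathcal D$ by diagonals, put
\begin{equation}\label{ZD}
Z_b(\mathcal D,s)=\int\prod_{P\in\mathcal D/\Gamma}\Psi_{s|\partial P}\prod_{e}d\mu(l_e),
\end{equation}
where $e$ runs over the orbits of interior edges of $s$.

\begin{lemma}\label{cells}
The integral \eqref{ZD} converges absolutely and does not depend on $s$.
\end{lemma}

\begin{proof}
The dihedral angles of the cells add up to $2\pi$ at each interior edge of $s$, so convergence follows from Lemma \ref{decay}. Let $s'$ differ from $s$ by a flip $d\to d'$ in one orbit of facets. This facet occurs twice in the boundaries of the representative cells, possibly twice in the same cell. Form the integral in which the first occurrence carries $d$, the second carries $d'$, the symbol of the flip is inserted, and both $l_d$ and $l_{d'}$ are integrated. It converges absolutely, by Lemma \ref{decay} and the bound for a flip used in its proof. By Lemma \ref{sphere} (b), integrating $l_d$ first gives $Z_b(\mathcal D,s')$, and integrating $l_{d'}$ first gives $Z_b(\mathcal D,s)$.
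\end{proof}

\subsection{Proof of Proposition \ref{wall}}

By Lemma \ref{cells} and the connectedness of $(0,1]$, it suffices to show that for each $t$ near $t_0$ we have $Z_b(\mathcal T_t)=Z_b(\mathcal D,s)$ for some $s$.

For a representative cell $P$, let $y$ be a generic positive combination of its vertices close to $v_P(t)$. Call a face of a tetrahedron $\Delta\subset P$ \emph{visible} if its hyperplane separates $\Delta$ from $y$. If $y=\sum_{i\in\Delta}c_iv_i$, these are the faces opposite to the vertices with $c_i<0$. We use the forms $f_\Delta$ of \eqref{regular} for $A=P$.

\medskip
\noindent\emph{Step 1. If $B_P\neq\emptyset$, it is a ball whose boundary $s_P$ triangulates the facets of $P$ by diagonals, and $Z_b(B_P)=\Psi_{s_P}$.}

Let $\Delta\in B_P$. If a face of $\Delta$ lies in no facet of $P$, then $P$ is the only cell containing it, so the tetrahedron across it is also in $B_P$. If a face lies in a facet, then $y$ and all vertices of $P$ outside that facet are on one side of it. Such a face is not visible, and it is on the boundary of $B_P$.

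List $B_P$ by increasing $f_\Delta(y)$; this is a line shelling \cite{BM}. By \eqref{monotone}, the faces that $\Delta$ shares with earlier tetrahedra are exactly its visible faces. A vertex or edge of $\Delta$ that lies in no visible face contains every $i$ with $c_i<0$. If another tetrahedron $\Delta'$ contains it, then \eqref{regular} gives $f_{\Delta'}(y)>f_\Delta(y)$, so $\Delta'$ comes later. In the same way, only the first tetrahedron has no visible face, and it contains $y$. No tetrahedron has three or four visible faces, because each vertex spans an extreme ray of a cone containing no line.

So each tetrahedron after the first is attached as in Lemma \ref{sphere} (a) or (b). Hence $B_P$ is a ball and $Z_b(B_P)=\Psi_{s_P}$. The radial projection of $s_P$ from $y$ preserves the orientation of each triangle and has degree one. This remains true as we move the vertices back to $t_0$, where the triangles lie in the facets of $P$. So they triangulate these facets.

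\medskip
\noindent\emph{Step 2. Let $G$ be a facet between $P$ and $P'$, with $B_P\neq\emptyset$. Then $B_{P'}\neq\emptyset$, and $B_G$ is a sequence of flips from $s_P|G$ to $s_{P'}|G$.}

Modulo $y$, four vertices of $G$ in cyclic order satisfy a relation with alternating signs. So a tetrahedron of $B_G$ has two visible faces, which triangulate a quadrilateral, and its other two faces form the other triangulation. Consider a triangle of $\mathcal T_t$ contained in $G$. The tetrahedron on the side of $y$ belongs to $B_P\cup B_G$, and the one on the other side belongs to $B_G\cup B_{P'}$.

Attach the tetrahedra of $B_G$ to $B_P$ by increasing $f_\Delta(y)$. By \eqref{monotone}, each is attached along its two visible faces, and flips the current triangulation of $G$. At the end, each triangle of this triangulation has a tetrahedron of $B_{P'}$ on its far side. So $B_{P'}\neq\emptyset$, and the final triangulation is $s_{P'}|G$.

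\medskip
\noindent\emph{Step 3. Conclusion.}

A tetrahedron on a boundary triangle belongs to some $B_P$. So by Step 2 and connectedness, all $B_P$ are non-empty. Assign each block $B_G$, equivariantly, to one of the two cells adjacent to $G$. Let $B_P^+$ be the union of $B_P$ and the blocks assigned to $P$. The balls $B_P^+$ partition $\mathcal T_t$, and their boundaries match to give a triangulation $s$ of the facets of $\mathcal D$. By Steps 1 and 2 and Lemma \ref{sphere} (b),
$$Z_b(B_P^+)=\Psi_{s|\partial P}.$$
An interior edge of $B_P^+$ belongs to no other ball, and $\Gamma$ permutes the balls freely. So its length appears in only one of these factors. The integral $Z_b(\mathcal T_t)$ converges absolutely by Lemma \ref{conv}. Integrating first over the interior edges of the balls gives $Z_b(\mathcal T_t)=Z_b(\mathcal D,s)$. \qed

\section{Asymptotics of the crossing kernels}\label{s:asym}

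\subsection{The co-volume of a geometric triangulation}

Fix $\theta\in\mathcal A$, and let $\mathcal T$ be a geometric triangulation of $X(\theta)$ with $Z_b(\mathcal T)=Z_b$, as provided by Theorem \ref{thm:kernel}. Let $n$ be its number of tetrahedra, $E_0$ its set of interior edges, and $m=|E_0|$. Near the geometric lengths put
$$\mathcal C(l)=\sum_{\Delta\in\mathcal T}\Cov(l_\Delta)-\pi\sum_{e\in E_0}l_e,\qquad H=2\,\mathrm{Hess}\,\mathcal C.$$
The matrix $H$ is positive definite. At the geometric lengths,
\begin{equation}\label{crit}
\frac{\partial\mathcal C}{\partial l_e}=0\quad(e\in E_0),\qquad 2\frac{\partial\mathcal C}{\partial l_e}=\pi-\theta_e\quad(e\in E),
\end{equation}
and
\begin{equation}\label{value}
2\,\mathcal C=\Vol\big(C(\theta)\big)+\sum_{e\in E}(\pi-\theta_e)l_e=W^*(\theta)+\pi\sum_{e\in\tau_-\cup\tau_+}l_e.
\end{equation}

By the Inverse Function Theorem, \eqref{crit} has an analytic solution for all nearby $\theta$. By Lemma \ref{glue}, this solution makes $\mathcal T$ a geometric triangulation of the nearby $X(\theta)$. So $\mathcal A$ is open and $l(\theta)$ is analytic. The matrix $-\partial\theta/\partial l$ is the Schur complement in $H$ of the block $H_{00}$ indexed by $E_0$, so it is positive definite. This proves the first assertion of Theorem \ref{thm:VC}.

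\subsection{Proof of Theorem \ref{thm:VC}}

\emph{Step 1. Laplace's method.} Fix the boundary lengths at $l(\theta)$, and let $l^*$ be the geometric interior lengths. Apply Lemma \ref{unif} (b) to each tetrahedron of $\mathcal T$. The angles add up to $2\pi$ at interior edges, and $\mu(l)\leqslant b^{-1}e^{l+l/b^2}$. So for small $b$ the integrand of \eqref{Z} is at most
$$Cb^{-m-n}\exp\Big(-\frac{\mathcal C(l^*)+c\,\omega(l-l^*)}{\pi b^2}\Big).$$
Hence the complement of a neighborhood of $l^*$ is exponentially negligible. Near $l^*$ we use Lemma \ref{unif} (a), and replace $\mu(l)$ by $\frac{1}{\pi b}\sinh(l)\,e^{l/b^2}$ with an exponentially small relative error. The Gaussian integral contributes $(2\pi b)^m(\det H_{00})^{-1/2}$. Including the $2N$ factors $\mu^{1/2}$ and using \eqref{value}, we obtain
\begin{equation}\label{laplace}
k_b\big(l(\theta)\big)=\frac{a(\theta)}{(2\pi b)^N}\,e^{-\frac{W^*(\theta)}{2\pi b^2}}\big(1+O(b^2)\big)
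\end{equation}
locally uniformly, where $a(\theta)>0$ and
\begin{equation}\label{amp}
a(\theta)^2=\frac{4^{m+N-n}}{\det H_{00}}\cdot\frac{\prod_{e\in E_0}\sinh^2l_e\ \prod_{e\in\tau_-\cup\tau_+}\sinh l_e}{\prod_{\Delta}\sqrt{-\det\Gram(l_\Delta)}}.
\end{equation}
By \eqref{laplace}, $a(\theta)$ does not depend on $\mathcal T$. By \eqref{amp}, it is therefore real analytic on all of $\mathcal A$.

\medskip
\noindent\emph{Step 2. The $1$-loop term.} By Proposition \ref{path} and the preceding subsection, on a non-empty open subset of $\mathcal A$ we may take $\mathcal T$ to be layered. Suppose that its $k$-th flip removes the edge $d_k$ and creates the edge $d_k'$. The $d_k$ enumerate $\tau_-\cup E_0$, and the $d'_k$ enumerate $E_0\cup\tau_+$. In particular $n=m+N$.

The edge $d_j$ belongs to no tetrahedron after the $j$-th, and $d'_k$ belongs to none before the $k$-th. So the matrix $M=(H_{d_jd'_k})$ is triangular, and its diagonal entries are given by \eqref{opposite}. Thus $|\det M|$ is the second fraction in \eqref{amp}. On the other hand, write $-$ and $+$ for the indices in $\tau_-$ and $\tau_+$. Then
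$$|\det M|=\det H_{00}\cdot\big|\det\big(H_{-+}-H_{-0}H_{00}^{-1}H_{0+}\big)\big|=\det H_{00}\cdot\Big|\det\frac{\partial\theta_-}{\partial l_+}\Big|.$$
Therefore $a^4=\big(\det\frac{\partial\theta_-}{\partial l_+}\big)^2$ on this open subset. Both sides are real analytic on the connected set $\mathcal A$, so they agree everywhere. As $a>0$, the determinant never vanishes. This proves \eqref{VC}, and the formula for $Z_b$ follows from \eqref{value}. \qed

\subsection{Proof of Theorem \ref{thm:norm}}

Keep the legs at the lengths $l_e(\theta)$, and let the lengths on $\tau_\pm$ be arbitrary. Apply Lemma \ref{unif} (b) to each tetrahedron as in Step 1 above, and integrate over the interior edges. This gives constants $c,C,p>0$ such that for all small $b$ and all such $l$,
\begin{equation}\label{global}
|k_b(l)|\leqslant Cb^{-p}\exp\bigg(-\frac{W(\theta)-\sum_{e\in\tau_-\cup\tau_+}\theta_el_e+c\,\omega\big(l-l(\theta)\big)}{2\pi b^2}\bigg).
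\end{equation}
The operators $\mathsf D_\pm$ cancel the linear term. So the Hilbert--Schmidt norm of $\mathsf D_+\mathsf U_b\mathsf D_-$ is at most $C'b^{-p}e^{-W(\theta)/2\pi b^2}$.

For the lower bound let $\epsilon>0$. By Theorem \ref{thm:VC} there are boxes $I_\pm\subset\R_{>0}^{\tau_\pm}$ around the lengths $l(\theta)$, independent of $b$, with the following property. For small $b$, the Lebesgue kernel of $\mathsf D_+\mathsf U_b\mathsf D_-$ is positive and at least $e^{-(W(\theta)+\epsilon)/2\pi b^2}$ on $I_+\times I_-$. Pairing with the indicator functions of the boxes bounds the operator norm from below by a constant multiple of this quantity. The operator norm is at most the Hilbert--Schmidt norm, so letting $\epsilon\to0$ completes the proof. \qed

\end{document}
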